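\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\length}{length}

\title{Reider-type theorems on irregular varieties via generic vanishing}
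\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Reider-type theorems in every dimension, in which the role of curves of small degree is played by subvarieties of small codimension in the abelian variety they generate. If $\delta$ is the least such codimension on an $n$-fold $X$, then $\omega_X^{\otimes2}$ separates every subscheme of length at most $2\delta-1$, and $\omega_X\otimes L$ is globally generated for a general ample $L$ once $\delta\ge n$. Both bounds are optimal in every dimension. For smooth $X$ with $\delta\ge n+1$, we prove Fujita's very ampleness conjecture for a general member of every ample numerical class.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$. Fujita's conjecture \cite{Fuj} predicts that $\omega_X\otimes L^{\otimes m}$ is globally generated for $m\ge n+1$ and very ample for $m\ge n+2$. For the first half there is a quadratic bound due to Angehrn and Siu \cite{AS}, a linear bound due to Han \cite{Han}, and now a proof of the full statement \cite{OAI}. Much less is known about the second half. For $n\ge3$ we know of no bound on $m$ that depends only on $n$; the effective theorems of Demailly and Siu \cite{Dem,Siu} require a second copy of $\omega_X$.

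On surfaces, very ampleness follows from Reider's theorem \cite{Rei}, which traces the failure of an adjoint bundle to separate a finite subscheme back to a curve of small degree. Larsen and Tenie \cite{LT} used Bridgeland stability to prove results of this kind for arbitrary finite subschemes of normal surfaces. Both arguments rest on a Bogomolov inequality on a surface. Here we use the Fourier--Mukai transform instead. It gives information only on irregular varieties, but it works in all dimensions, allows singularities, and handles nonreduced subschemes as easily as reduced ones.

Throughout, $X$ is an irreducible complex projective variety of dimension $n\ge1$ and $a\colon X\to A$ is a morphism to an abelian variety, for instance the Albanese map. For a sheaf $M$ on $X$ and $\alpha\in\hA=\Pic^0(A)$, we write $M_\alpha$ for the twist of $M$ by the pullback of $\alpha$. We say that $M$ \emph{separates} a finite subscheme $Z$ if $H^0(M)\to H^0(M\otimes\mc O_Z)$ is surjective. The empty set has infinite codimension. Our bounds are expressed through the following invariants.

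\begin{definition}\label{def:delta}
For an irreducible subvariety $Y\subset X$, let $\langle Y\rangle$ be the smallest abelian subvariety of $A$ having a translate that contains $a(Y)$. Set
\[
\delta_X=\min_{\dim Y>0}\bigl(\dim\langle Y\rangle-\dim Y\bigr).
\]
If $Z\subset X$ is a nonempty finite subscheme and $a$ contracts no curve meeting $Z$, set
\[
\delta_Z=\min\Bigl(\dim B-\dim\bigl(a(X)\cap(a(x)+\tau+B)\bigr)\Bigr).
\]
This minimum is taken over the points $x\in Z$, torsion points $\tau\in A$ and abelian subvarieties $B\subset A$ for which the intersection has positive dimension.
\end{definition}

The map $a$ is finite exactly when $\delta_X\ge0$, and $\delta_Z\ge\max(\delta_X,0)$. If $a$ is finite and $A$ is simple, then $\delta_X=\dim A-n$. Further examples are given in Section \ref{sec:examples}.

\begin{theorem}\label{thm:reider}
Suppose that $X$ has Gorenstein canonical singularities. Let $Z\subset X$ be a subscheme of length $l\ge1$ such that $a$ contracts no curve meeting $Z$, and let $L$ be a nef and big line bundle.
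\begin{enumerate}
\item The bundle $(\omega_X\otimes L)_\alpha$ separates $Z$ for all $\alpha$ outside a closed subset of $\hA$ of codimension at least $\delta_Z+2-l$.
\item The bundle $(\omega_X)_\alpha$ separates $Z$ for all $\alpha$ outside a closed subset of codimension at least $\delta_Z+1-l$.
\item If $l\le2\delta_Z-1$, then $(\omega_X^{\otimes2})_\alpha$ separates $Z$ for every $\alpha$. If $l\le2\delta_Z$, then $\omega_X^{\otimes2}\otimes L$ separates $Z$.
\end{enumerate}
\end{theorem}

In Reider's form, part (3) reads as follows. If $\omega_X^{\otimes2}$ fails to separate $Z$, then either a curve through a point of $Z$ is contracted by $a$, or $a(X)$ contains a positive-dimensional subvariety of codimension at most $l/2$ in a coset $a(x)+\tau+B$ with $x\in Z$. In particular:

\begin{corollary}\label{cor:bican}
If $X$ has Gorenstein canonical singularities, then $\omega_X^{\otimes2}$ separates every subscheme of length at most $2\delta_X-1$. Thus the bicanonical map is an embedding when $\delta_X\ge2$, for example when $X$ has a finite morphism to a simple abelian variety of dimension at least $n+2$.
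\end{corollary}

\begin{remark}
The closest earlier results concern birationality. Barja, Lahoz, Naranjo and Pareschi \cite{BLNP} showed that, among primitive varieties of maximal Albanese dimension with $q>n$, only those birational to theta divisors have nonbirational bicanonical map. Lahoz \cite{Lah} showed that if a variety of maximal Albanese dimension has nonbirational bicanonical map, then its Albanese image is fibered by subvarieties of codimension at most one in an abelian subvariety. Theorem \ref{thm:reider}(3) has a conclusion of the same shape, but it applies to every finite subscheme. For the tricanonical map, an embedding theorem away from the exceptional locus of the Albanese map was proved by Pareschi and Popa \cite{PP3}, following Chen and Hacon \cite{CH}.
\end{remark}

Parts (1) and (2) involve a single copy of $\omega_X$. They give higher-dimensional versions of the classical facts about general line bundles of degree $2g-1$ and $2g-2$ on a curve of genus $g$.

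\begin{corollary}\label{cor:general}
Suppose that $X$ has Gorenstein canonical singularities. Let $L$ be nef and big, and let $\alpha\in\hA$ be general.
\begin{enumerate}
\item The bundle $(\omega_X\otimes L)_\alpha$ is globally generated if $\delta_X\ge n$, and $(\omega_X)_\alpha$ is globally generated if $\delta_X\ge n+1$.
\item If $X$ is smooth, then $(\omega_X\otimes L)_\alpha$ is very ample if $\delta_X\ge2n+1$, and $(\omega_X)_\alpha$ is very ample if $\delta_X\ge2n+2$.
\end{enumerate}
\end{corollary}

\begin{remark}
The bounds in Theorem \ref{thm:reider}(1), Corollary \ref{cor:bican} and Corollary \ref{cor:general}(1) are optimal in every dimension; see Example \ref{ex:sym}. We do not know whether Corollary \ref{cor:general}(2) is optimal for $n\ge2$.
\end{remark}

In Fujita's range of exponents, a weaker hypothesis suffices for very ampleness.

\begin{theorem}\label{thm:fujita}
Suppose that $X$ is smooth and $\delta_X\ge n+1$, and let $L$ be ample. There is a closed subset of $\hA$ of codimension at least $\delta_X-n$ such that, for every $\alpha$ outside it,
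\[
\omega_X\otimes(L_\alpha)^{\otimes m}\quad\text{is very ample for all } m\ge n+1.
\]
In particular, Fujita's very ampleness conjecture holds on $X$ for a general member of every ample numerical class.
\end{theorem}

\begin{remark}
This falls short of the full conjecture: it requires large irregularity, and it leaves out special line bundles in each numerical class. On the other hand, it assumes nothing about the sections or the Seshadri constants of $L$, or about the size of $\omega_X$ relative to $L$. It is the only result here that uses \cite{OAI}. With \cite{AS} in its place, the same proof works for $m\ge\binom{n+1}{2}+1$.
\end{remark}

The method also applies to sheaves that are not invertible. These include the dualizing sheaf of a normal surface and its Du Bois variant $\omega_X^{DB}$ considered in \cite{LT}.

\begin{corollary}\label{cor:singular}
Suppose that $a$ is finite and that $X$ is normal, with rational singularities outside a finite set. Let $\pi\colon\widetilde X\to X$ be a resolution, let $M$ be a coherent sheaf with $\pi_*\omega_{\widetilde X}\subset M\subset\omega_X$, and let $L$ be ample. If $Z$ is a finite subscheme, then $(M\otimes L)_\alpha$ separates $Z$ for all $\alpha$ outside a closed subset of codimension at least $\delta_X+2-\length(M\otimes\mc O_Z)$.
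\end{corollary}

Here is the idea of the proof. Suppose that many twists fail to separate $Z$. The linear relations responsible for the failure form a complete family, which we cut down to a variety $W$ on which the line of relations is topologically trivial. We then apply the Green--Lazarsfeld theorem to the parameter space $W$ itself. Serre duality on $W$ gives a linear form on a cohomology group of $A\times\hA$. The Leray spectral sequence of the projection to $\hA$ shows that this form is zero. That of the projection to $A$ shows that it is nonzero, unless $a(X)$ meets a coset of an abelian subvariety in small codimension.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the facts we need about cohomological support loci and gives the examples that show optimality. Section \ref{sec:gv} constructs $W$ and carries out the two computations. Section \ref{sec:proofs} combines them into a statement about arbitrary coherent sheaves on abelian varieties (Theorem \ref{thm:technical}) and deduces the results above.

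\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomological support loci}
Let $g=\dim A$, let $\mc P$ be the normalized Poincar\'e bundle on $A\times\hA$, and let $p$ and $q$ be the projections to $A$ and $\hA$. We write $P_\alpha$ for the line bundle on $A$ given by $\alpha\in\hA$, and $P_z$ for the line bundle on $\hA$ given by $z\in A$. For a coherent sheaf $F$ on $A$, put
\[
\Phi(F)=q_*(p^*F\otimes\mc P),\qquad
V^j(F)=\{\alpha\in\hA: H^j(A,F\otimes P_\alpha)\ne0\}.
\]
Following Pareschi and Popa \cite{PPs}, the \emph{generic vanishing index} of $F$ is
\[
\gv(F)=\min_{j>0}\bigl(\codim V^j(F)-j\bigr)\in\mathbb Z\cup\{\infty\}.
\]
On the open set $U_F=\hA\setminus\bigcup_{j>0}V^j(F)$, the sheaf $\Phi(F)$ is locally free with fibers $H^0(F\otimes P_\alpha)$.

We use the structure theorem of Green--Lazarsfeld and Simpson in the following form.

\begin{theorem}[{\cite[Theorem 0.1]{GL}, \cite{Sim}}]\label{thm:GL}
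Let $W$ be a smooth irreducible projective variety of dimension $t$, and let $f\colon W\to A'$ be a morphism to an abelian variety. Every irreducible component of
\[
\{\beta\in\Pic^0(A'):H^j(W,\omega_W\otimes f^*P_\beta)\neq0\}
\]
has the form $\tau+B$, with $\tau$ a torsion point and $B$ an abelian subvariety. The image of $W$ under the composition $W\to A'\to\hB$ has dimension at most $t-j$.
\end{theorem}

The references treat the corresponding locus in $\Pic^0(W)$. They show that each of its components is a torsion translate of a subtorus pulled back along a morphism $W\to N$ with $\dim N\le t-j$. Our version follows by taking preimages under $f^*$. Indeed, the bundles $f^*P_\beta$ with $\beta\in B$ are then trivial on every curve in a fiber of $W\to N$, so $W\to\hB$ contracts all such curves.

\begin{lemma}\label{lem:basechange}
Let $Y$ and $Y'$ be projective varieties, let $E$ and $E'$ be coherent sheaves on them, and let $\mc L$ be a line bundle on $Y\times Y'$. Denote the projection to $Y'$ by $r$.
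\begin{enumerate}
\item The support of $R^jr_*((E\boxtimes E')\otimes\mc L)$ is contained in
\[
\supp E'\cap\{y\in Y':H^j(Y,E\otimes\mc L_y)\ne0\}.
\]
\item Over an open set on which $H^j(Y,E\otimes\mc L_y)=0$ for all $j>t$, there is an isomorphism, natural in $E$ and $E'$,
\[
R^tr_*((E\boxtimes E')\otimes\mc L)\cong R^tr_*((E\boxtimes\mc O_{Y'})\otimes\mc L)\otimes E'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $(E\boxtimes\mc O_{Y'})\otimes\mc L$ is flat over $Y'$. Near a point $y$, the direct images are therefore the cohomology sheaves of $K^\bullet\otimes E'$, for a bounded complex $K^\bullet$ of free modules that does not depend on $E'$. We may choose $K^\bullet$ minimal at $y$, so that $K^j$ has rank $h^j(E\otimes\mc L_y)$. This gives (1), and (2) follows from the right exactness of the tensor product.
\end{proof}

The next lemma moves our problem from $X$ to $A$.

\begin{lemma}\label{lem:push}
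Let $X$, $Z$ and $L$ be as in Theorem \ref{thm:reider}.
\begin{enumerate}
\item For every line bundle $M$ on $X$, the map $a_*M\to a_*(M\otimes\mc O_Z)$ is surjective.
\item We have $\gv(a_*(\omega_X\otimes L))=\infty$ and $\gv(a_*\omega_X)\ge\delta_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to X'\to A$ be the Stein factorization. The points of $Z$ are isolated in their fibers. By Zariski's main theorem, $X\to X'$ is an isomorphism over a neighborhood of the image of $Z$. Since $X'\to A$ is finite, (1) follows. We also see that $a$ is generically finite onto its image.

Let $\pi\colon\widetilde X\to X$ be a resolution, so that $\pi_*\omega_{\widetilde X}=\omega_X$. The higher direct images of $\omega_{\widetilde X}$ and of $\omega_{\widetilde X}\otimes\pi^*L$ under $a\circ\pi$ vanish by the relative Kawamata--Viehweg theorem. Hence the loci $V^j$ can be computed on $\widetilde X$. The first claim in (2) is now Kawamata--Viehweg vanishing.

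Consider a component of $V^j(a_*\omega_X)$ of codimension $c$, where $j>0$. Theorem \ref{thm:GL} gives an abelian subvariety $B\subset A$ of dimension $c$ such that the image of $a(X)$ in $A/B$ has dimension at most $n-j$. Every nonempty fiber of $a(X)\to A/B$ then has dimension at least $j$. This applies to $a(X)\cap(a(x)+B)$ for $x\in Z$, so $\delta_Z\le c-j$.
\end{proof}

\subsection{The invariant $\delta_X$ in examples}\label{sec:examples}
By definition, $\delta_X$ does not decrease when we pass to a subvariety or to a finite cover. For a product of curves of genera $g_i\ge1$ with its Albanese map, $\delta_X=\min g_i-1$, because a subvariety of dimension $d$ dominates at least $d$ of the factors. Thus Theorem \ref{thm:fujita} applies to every smooth $n$-fold with a finite morphism to a product of curves of genus at least $n+2$, or to a simple abelian variety of dimension at least $2n+1$.

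\begin{example}\label{ex:sym}
Let $C$ be a very general curve of genus $g\ge2n-1$, and let $X=C_n$ be its $n$-th symmetric product. The Jacobian $A$ is simple and $C$ has gonality greater than $n$. Hence the Abel--Jacobi map is an embedding and $\delta_X=g-n$.

For a line bundle $M$ on $C$, let $N_M$ be the determinant of the tautological bundle on $C_n$ whose fiber at $D$ is $H^0(M|_D)$. We recall some standard facts. We have $H^0(N_M)=\bigwedge^nH^0(M)$ and $\omega_X=N_{\omega_C}$. As $\eta$ runs through $\Pic^0(C)$, the bundles $N_{\omega_C\otimes\eta}$ run through the $(\omega_X)_\alpha$. As $\eta$ runs through $\Pic^1(C)$, they run through the $(\omega_X\otimes L)_\alpha$, where $L$ is the ample bundle given by a divisor $x+C_{n-1}$. Finally, for $E\in C_{n-1}$, the restriction of $N_M$ to the curve $\Gamma=E+C$ is $M(-E)$.

\emph{Global generation.} Suppose that $\eta$ has degree one, or has degree zero and is nontrivial. Then $D$ is a base point of $N_{\omega_C\otimes\eta}$ exactly when $D-\eta$ is effective. The difference map $C_i\times C_j\to\Pic^{i-j}(C)$ is surjective when $i+j\ge g$. So if $g=2n-1$, that is $\delta_X=n-1$, every $(\omega_X\otimes L)_\alpha$ has a base point. If $g=2n$, that is $\delta_X=n$, every $(\omega_X)_\alpha$ with $\alpha\neq0$ has one.

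\emph{The bicanonical bundle.} Assume $g>n$. Since $h^0(\omega_C(-2E))\ge g-2(n-1)>0$, we can choose $Z\in|\omega_C(-2E)|$ and view it as a subscheme of $\Gamma$. It has length $2\delta_X$. The restriction of $\omega_X^{\otimes2}$ to $\Gamma$ is $\omega_C(Z)$, which does not separate $Z$.

\emph{The codimension bound.} Let $Z\subset\Gamma$ have length $l$, with $1\le l\le\delta_X+2$. Take $\eta=E+Z-G$, where $G$ is a general effective divisor of degree $n+l-2\le g$. Then $E+Z-\eta$ is effective and $E-\eta$ is not, so $\omega_C\otimes\eta(-E)$ does not separate $Z$. These $\eta$ form a set of codimension $\delta_X+2-l$.
\end{example}

\begin{example}
A smooth symmetric theta divisor in a simple principally polarized abelian variety has $\delta_X=1$, and its bicanonical map identifies $x$ with $-x$. So the hypothesis $\delta_X\ge2$ in Corollary \ref{cor:bican} is needed in every dimension.
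\end{example}

\section{Generic vanishing on the space of relations}\label{sec:gv}

In this section $F$ is a coherent sheaf on $A$ whose support $S$ has positive dimension, and $F\to Q$ is a surjection onto a sheaf of finite length $l\ge1$. Put
\[
\delta(F,Q)=\min\bigl(\dim B-\dim(S\cap(z+\tau+B))\bigr),
\]
where $z\in\supp Q$, the point $\tau$ is torsion, $B\subset A$ is an abelian subvariety, and the intersection is required to have positive dimension.

The sheaf $\mc U=\Phi(Q)$ is a vector bundle of rank $l$ on $\hA$. Let $e\colon\Phi(F)\to\mc U$ be the natural map. We study its degeneracy locus
\[
D(F,Q)=\{\alpha\in U_F: H^0(F\otimes P_\alpha)\to H^0(Q\otimes P_\alpha)\text{ is not surjective}\},
\]
which is closed in $U_F$.

\subsection{Reduction to a single relation}

\begin{proposition}\label{prop:relation}
Suppose that $D(F,Q)$ has a component of codimension $c$. Then there are a smooth irreducible projective variety $W$, a morphism $f\colon W\to\hA$ that is generically finite onto its image, a point $z\in\supp Q$, and a surjection
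\[
\lambda\colon f^*\mc U\longrightarrow f^*P_z
\]
such that $g-\dim W\le c+l-1$ and $\lambda\circ f^*e=0$ on $f^{-1}(U_F)$.
\end{proposition}

\begin{proof}
A composition series of $Q$ gives a filtration by subbundles
\[
0=\mc U_0\subset\mc U_1\subset\dots\subset\mc U_l=\mc U,
\qquad \mc U_i/\mc U_{i-1}\cong P_{z_i},\quad z_i\in\supp Q.
\]
Let $\PP(\mc U)\to\hA$ be the bundle of one-dimensional quotients. Over $U_F$, the quotients that annihilate the image of $e$ form a closed subset $R$, which maps onto $D(F,Q)$. Let $W_0$ be the closure in $\PP(\mc U)$ of a component of $R$ of dimension at least $g-c$. The part of $W_0$ lying over $U_F$ is contained in $R$.

Suppose that we have an irreducible closed subset $W_{i-1}\subset W_0\cap\PP(\mc U/\mc U_{i-1})$. On it, the tautological quotient induces a map of line bundles from the pullback of $P_{z_i}$ to $\mc O(1)$. If this map vanishes nowhere, we stop. Otherwise we let $W_i$ be an irreducible component of its zero locus. Then $W_i\subset\PP(\mc U/\mc U_i)$ and $\dim W_i\ge\dim W_{i-1}-1$.

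Since $\PP(\mc U/\mc U_l)$ is empty, we stop at some $W_{i-1}$ with $i\le l$. This variety has dimension at least $g-c-(l-1)$, and on it $\mc O(1)$ is the pullback of $P_{z_i}$. As $\mc O(1)$ is relatively ample, the map $W_{i-1}\to\hA$ is finite. Now take $W$ to be a resolution of $W_{i-1}$, put $z=z_i$, and let $\lambda$ be the tautological quotient.
\end{proof}

\subsection{The two projections}
Fix $W$, $f$, $z$ and $\lambda$ as in Proposition \ref{prop:relation}, and put $t=\dim W$ and $G=f_*\omega_W$. By the Grauert--Riemenschneider theorem, $R^if_*\omega_W=0$ for $i>0$. Hence
\begin{equation}\label{eq:GR}
H^j(\hA,\mc V\otimes G)=H^j(W,f^*\mc V\otimes\omega_W)
\end{equation}
for every vector bundle $\mc V$ on $\hA$. For a coherent sheaf $E$ on $A$, define a sheaf on $A\times\hA$ by
\[
E^\sharp=p^*E\otimes\mc P\otimes q^*(P_z^{-1}\otimes G).
\]
The support of $Q^\sharp$ is finite over $\hA$, and $q_*Q^\sharp=\mc U\otimes P_z^{-1}\otimes G$. By the projection formula, $\lambda$ induces a map $\mu\colon q_*Q^\sharp\to G$. We will compute the composition
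\begin{equation}\label{eq:form}
H^t(F^\sharp)\longrightarrow H^t(Q^\sharp)=H^t(\hA,q_*Q^\sharp)
\xrightarrow{\ \mu\ }H^t(\hA,G)=H^t(W,\omega_W)\cong\CC
\end{equation}
in two ways.

\begin{proposition}\label{prop:nonzero}
If $g-t\le\delta(F,Q)$, then the composition \eqref{eq:form} is surjective.
\end{proposition}

\begin{proof}
By \eqref{eq:GR}, the second arrow is obtained by applying $H^t(W,-)$ to the surjection $f^*(\mc U\otimes P_z^{-1})\otimes\omega_W\to\omega_W$. It is surjective because $\dim W=t$. It remains to treat the first arrow.

Write $\delta=\delta(F,Q)$, and let
\[
\Sigma^j=\{y\in A:H^j(W,\omega_W\otimes f^*P_{y-z})\ne0\}.
\]
We claim that
\begin{equation}\label{eq:small}
\dim(S\cap\Sigma^{t-i})\le i\qquad\text{for all } i\ge0.
\end{equation}
By Theorem \ref{thm:GL}, a component of $\Sigma^{t-i}$ has the form $z+\tau+B$, where $\tau$ is torsion and the image of $W$ in $\hB$ has dimension at most $i$. The fibers of $\hA\to\hB$ have dimension $g-\dim B$, and $\dim f(W)=t$. Therefore $t\le i+g-\dim B$, which gives
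\[
\dim B\le i+(g-t)\le i+\delta.
\]
If $S\cap(z+\tau+B)$ had dimension at least $i+1$, the definition of $\delta$ would give $\delta\le\dim B-i-1\le\delta-1$. This proves \eqref{eq:small}.

By Lemma \ref{lem:basechange}(1) and \eqref{eq:GR}, the sheaf $R^jp_*F^\sharp$ is supported on $S\cap\Sigma^j$. So \eqref{eq:small} implies
\[
H^{i+1}(A,R^{t-i}p_*F^\sharp)=0\qquad\text{for all } i\ge1.
\]
In the Leray spectral sequence of $p$, the differentials leaving position $(0,t)$ take values in subquotients of these groups. Hence the edge map
\[
H^t(F^\sharp)\longrightarrow H^0(A,R^tp_*F^\sharp)
\]
is surjective.

Since $\Sigma^j$ is empty for $j>t$, Lemma \ref{lem:basechange}(2) shows that $R^tp_*F^\sharp\to R^tp_*Q^\sharp$ is surjective. Its source has finite support by the case $i=0$ of \eqref{eq:small}, so it is also surjective on global sections. Finally, all the sheaves $R^jp_*Q^\sharp$ have finite support, and so $H^0(A,R^tp_*Q^\sharp)=H^t(Q^\sharp)$. Thus $H^t(F^\sharp)\to H^t(Q^\sharp)$ is surjective.
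\end{proof}

\begin{proposition}\label{prop:zero}
If $g-t<\gv(F)$, then the composition \eqref{eq:form} is zero.
\end{proposition}

\begin{proof}
For $j>0$, the locus $V^j(F)$ is either empty or of dimension at most
\[
g-j-\gv(F)<t-j.
\]
By Lemma \ref{lem:basechange}(1), it contains the support of $R^jq_*F^\sharp$. Therefore $H^{t-j}(\hA,R^jq_*F^\sharp)=0$ for all $j>0$, and the Leray spectral sequence of $q$ shows that
\[
H^t(\hA,q_*F^\sharp)\longrightarrow H^t(F^\sharp)
\]
is surjective. It is thus enough to prove that the map of sheaves
\[
q_*F^\sharp\longrightarrow q_*Q^\sharp\xrightarrow{\ \mu\ }G
\]
is zero.

Over $U_F$, Lemma \ref{lem:basechange}(2) identifies its source with $\Phi(F)\otimes P_z^{-1}\otimes G$. There the map is the direct image under $f$ of a twist of $\lambda\circ f^*e$, so it vanishes. The dimension estimate above also shows that $f(W)$ meets $U_F$. Thus $f^{-1}(U_F)$ is dense in $W$, and any local section of $G=f_*\omega_W$ that vanishes over $U_F$ is zero. The map therefore vanishes everywhere.
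\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The three propositions of Section \ref{sec:gv} combine into the following statement.

\begin{theorem}\label{thm:technical}
Let $F$ be a coherent sheaf with positive-dimensional support on a complex abelian variety, and let $Q$ be a quotient of $F$ of finite length $l\ge1$. Then
\[
\codim D(F,Q)\ \ge\ \min\bigl(\gv(F),\ \delta(F,Q)+1\bigr)+1-l.
\]
\end{theorem}

\begin{proof}
Suppose that a component has codimension $c\le\min(\gv(F),\delta(F,Q)+1)-l$. The variety $W$ given by Proposition \ref{prop:relation} satisfies
\[
g-\dim W\le c+l-1\le\min\bigl(\gv(F)-1,\ \delta(F,Q)\bigr).
\]
Then Propositions \ref{prop:nonzero} and \ref{prop:zero} both apply, and they contradict each other.
\end{proof}

\begin{remark}
For $l=1$ and $\gv(F)\ge1$, the conclusion that $D(F,Q)$ has positive codimension is the theorem of Pareschi and Popa that $M$-regular sheaves are continuously globally generated \cite{PP1}. See \cite{Par} for further results on generation in that sense. What is new here is the bound on the codimension and the treatment of quotients of any length.
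\end{remark}

To remove the twist in Theorem \ref{thm:reider}(3), we multiply sections twisted by $\alpha$ with sections twisted by $-\alpha$. This device goes back to Lefschetz and is used systematically in \cite{CH,PP1,PP3,BLNP}. The following version makes full use of both factors.

\begin{lemma}\label{lem:product}
Let $M_1$ and $M_2$ be line bundles on $X$, let $d_1,d_2\ge1$, and let $Z$ be a subscheme of length at most $d_1+d_2-1$. Suppose that, for $i=1,2$, each subscheme of $Z$ of length at most $d_i$ is separated by $(M_i)_\alpha$ for general $\alpha$. Then $M_1\otimes M_2$ separates $Z$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero linear form $\varphi$ on $H^0(M_1\otimes M_2\otimes\mc O_Z)$ that vanishes on global sections. Let $Z'\subset Z$ be defined by the largest ideal $J\subset\mc O_Z$ such that $\varphi$ vanishes on $J\cdot(M_1\otimes M_2)|_Z$. Let $l'\ge1$ be the length of $Z'$. By the maximality of $J$, the pairing
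\[
H^0\bigl((M_1)_\alpha|_{Z'}\bigr)\times H^0\bigl((M_2)_{-\alpha}|_{Z'}\bigr)\longrightarrow\CC,
\qquad(u,v)\longmapsto\varphi(uv),
\]
is perfect for every $\alpha$. The images $V_1$ and $V_2$ of the global sections in the two factors are orthogonal, so $\dim V_1+\dim V_2\le l'$.

Choose a subscheme of $Z'$ of length $\min(l',d_i)$ and apply the hypothesis to it. For general $\alpha$ we get $\dim V_i\ge\min(l',d_i)$ for both $i$. But $\min(l',d_1)+\min(l',d_2)>l'$, since $d_1,d_2\ge1$ and $1\le l'<d_1+d_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reider} and Corollary \ref{cor:bican}]
Let $M$ be $\omega_X\otimes L$ or $\omega_X$, and put $F=a_*M$ and $Q=a_*(M\otimes\mc O_Z)$. By Lemma \ref{lem:push}(1), $Q$ is a quotient of $F$ of length $l$. Since $a$ is generically finite, $\supp F=a(X)$, and so $\delta(F,Q)=\delta_Z$.

In the first case $U_F=\hA$, and Theorem \ref{thm:technical} gives (1). In the second case $\gv(F)\ge\delta_Z$, so $D(F,Q)$ has codimension at least $\delta_Z+1-l$. The complement of $U_F$ has codimension at least $\delta_Z+1$, and (2) follows.

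For (3), note that $\delta_{Z'}\ge\delta_Z$ for every nonempty $Z'\subset Z$, and that either hypothesis on $l$ forces $\delta_Z\ge1$. By (2), any twist of $\omega_X$ satisfies the hypothesis of Lemma \ref{lem:product} with $d_i=\delta_Z$. By (1), $\omega_X\otimes L$ satisfies it with $d_i=\delta_Z+1$. The lemma gives both assertions.

Corollary \ref{cor:bican} has content only when $\delta_X\ge1$. In that case $a$ is finite and $\delta_Z\ge\delta_X$ for all $Z$, so the corollary follows from (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Keep the notation $M$ and $F$. Consider a flat family of subschemes of length $l$ parametrized by a variety $H$. The pairs $(Z,\alpha)\in H\times U_F$ such that $M_\alpha$ does not separate $Z$ form a closed set. By Theorem \ref{thm:reider}, its fibers over $H$ have codimension at least $\delta_X+2-l$ for $M=\omega_X\otimes L$, and at least $\delta_X+1-l$ for $M=\omega_X$. When this number exceeds $\dim H$, the set does not dominate $\hA$. For (1), take $H=X$ and $l=1$. For (2), take $l=2$ and let $H$ be the Hilbert scheme $X^{[2]}$, which has dimension $2n$.
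\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
The quotient $M/\pi_*\omega_{\widetilde X}$ has finite length. By the Grauert--Riemenschneider and Kawamata--Viehweg theorems, $(\pi_*\omega_{\widetilde X}\otimes L)_\alpha$ has no higher cohomology for any $\alpha$. The same is then true of $(M\otimes L)_\alpha$. Apply Theorem \ref{thm:technical} to $F=a_*(M\otimes L)$ and $Q=a_*(M\otimes L\otimes\mc O_Z)$.
\end{proof}

We turn to Fujita's conjecture. When all twists of a line bundle are globally generated, the twists that fail to separate a fixed subscheme of length two are much more constrained. This is what lowers the bound on $\delta_X$ from $2n+1$ to $n+1$.

\begin{proposition}\label{prop:free}
Suppose that $X$ is smooth and $a$ is finite. Let $N$ be a line bundle such that, for every $\alpha\in\hA$, the twist $N_\alpha$ is globally generated and has no higher cohomology. Then the set of $\alpha$ for which $N_\alpha$ is not very ample is closed of codimension at least $\delta_X-n$.
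\end{proposition}

\begin{proof}
The set $I\subset X^{[2]}\times\hA$ of pairs $(Z,\alpha)$ such that $N_\alpha$ does not separate $Z$ is closed, and its image in $\hA$ is the set in question. Fix an irreducible component $I_0$ of $I$. Let $b$ be the codimension of its image in $\hA$, let $H$ be its image in $X^{[2]}$, and put $h=\dim H$. We must show that $b\ge\delta_X-n$.

\emph{Step 1: a constraint on each $Z\in H$.} Let $T\subset\hA$ be an irreducible component of the fiber of $I_0$ over $Z$. It is projective. Since $\dim I_0\ge g-b$,
\begin{equation}\label{eq:T}
\codim T\le h+b.
\end{equation}
Let $f\colon\widetilde T\to\hA$ be induced by a resolution of $T$, and let $B$ be the identity component of the kernel of $f^*\colon A\to\Pic^0(\widetilde T)$. The map $\widetilde T\to\hB$ is constant, so
\begin{equation}\label{eq:B}
\dim B\le\codim T\le h+b.
\end{equation}

Put $\mc H=\Phi(a_*N)$ and $\mc U=\Phi(a_*(N|_Z))$. For each point $x\in Z$, restriction to $x$ gives a surjection $\mc U\to P_{a(x)}$. The composition $\mc H\to\mc U\to P_{a(x)}$ is surjective, because every $N_\alpha$ is globally generated. Hence $f^*\mc H\to f^*\mc U$ has rank exactly one at every point. Its image is a line subbundle that maps isomorphically onto $f^*P_{a(x)}$ for each $x\in Z$.

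If $Z=\{x,y\}$ is reduced, it follows that $f^*P_{a(x)}\cong f^*P_{a(y)}$. Thus
\begin{equation}\label{eq:pair}
a(x)-a(y)\in\tau+B\quad\text{for some torsion point }\tau.
\end{equation}
Suppose instead that $Z$ is given by a tangent vector $v$ at $x$. Then $\mc U$ is the self-extension of $P_{a(x)}$ defined by its first-order deformation in the direction $da(v)$. Up to a nonzero scalar, its class is $da(v)\in T_0A=H^1(\hA,\mc O_{\hA})$. We have just seen that this extension splits on $\widetilde T$. The pullback map on $H^1(\mc O)$ is the differential of $f^*\colon A\to\Pic^0(\widetilde T)$, and so
\begin{equation}\label{eq:tangent}
da(v)\in T_0B.
\end{equation}

\emph{Step 2: the dimension of $H$.} There are only countably many pairs $(B,\tau)$, and $H$ is not a countable union of proper closed subsets. We can therefore fix one pair satisfying \eqref{eq:B} for which one of the conditions \eqref{eq:pair} and \eqref{eq:tangent} holds on a Zariski dense subset of $H$. Let $\rho\colon X\to A/B$ be the induced map, and let $d$ be the maximal dimension of its fibers. We claim that
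\begin{equation}\label{eq:h}
h\le n+d.
\end{equation}

Under \eqref{eq:pair}, the point $x$ determines the fiber of $\rho$ that contains $y$, and the claim follows. Under \eqref{eq:tangent}, the vector $v$ lies in the kernel of $d\rho$. Let $X_r$ be the locally closed set on which this kernel has dimension $r\ge1$. By generic smoothness, $\dim\rho(X_r)\le n-r$, so $\dim X_r\le n-r+d$. The tangent directions over $X_r$ that are killed by $d\rho$ thus form a set of dimension at most $(n-r+d)+(r-1)<n+d$. This proves \eqref{eq:h}.

\emph{Step 3: conclusion.} If $d\ge1$, a $d$-dimensional component $Y$ of a fiber of $\rho$ satisfies $\langle Y\rangle\subset B$. By \eqref{eq:B} and \eqref{eq:h},
\[
d+\delta_X\le\dim B\le n+d+b.
\]
If $d=0$, Theorem \ref{thm:technical} with $F=a_*N$ and $l=2$ gives $\codim T\ge\delta_X$. By \eqref{eq:T} and \eqref{eq:h} we get $\delta_X\le n+b$. In both cases $b\ge\delta_X-n$.
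\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fujita}]
The theorem of \cite{OAI} states that $\omega_X\otimes(L')^{\otimes m}$ is globally generated for every ample line bundle $L'$ on a smooth complex projective $n$-fold and every $m\ge n+1$. Fix such an $m$ and put $N=\omega_X\otimes L^{\otimes m}$. Since
\[
N_{m\alpha}=\omega_X\otimes(L_\alpha)^{\otimes m}
\]
and $\hA$ is divisible, every twist of $N$ is globally generated. By Kodaira vanishing, no twist has higher cohomology. So Proposition \ref{prop:free} applies. Multiplication by $m$ is an isogeny of $\hA$, and hence the set $\Delta_m$ of those $\alpha$ for which $\omega_X\otimes(L_\alpha)^{\otimes m}$ is not very ample is closed of codimension at least $\delta_X-n$.

It remains to see that $\Delta_m$ is empty for large $m$. Let $M$ be very ample. For any nef line bundle $M'$, Kodaira vanishing and Castelnuovo--Mumford regularity show that $\omega_X\otimes M^{\otimes(n+1)}\otimes M'$ is globally generated. Hence $\omega_X\otimes M^{\otimes(n+2)}\otimes M'$ is very ample. Thus $\Delta_m=\emptyset$ as soon as $L^{\otimes m}\otimes M^{\otimes-(n+2)}$ is nef. The union of the $\Delta_m$ over $m\ge n+1$ is therefore a finite union, and it is the required closed set.
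\end{proof}

\end{document}
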